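\documentclass[12pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{titlesec}
\titleformat{\section}[block]{\centering\normalfont}{\thesection.}{0.5em}{\MakeUppercase}
\titleformat{\subsection}[runin]{\normalfont}{\thesubsection.}{0.3em}{\bfseries}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pdf}{\pi_{\mathrm{DF}}}
\newcommand{\pco}{\pi_{\mathrm{CO}}}
\newcommand{\CO}{\mathrm{CO}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\med}{med}

\title{\Large\scshape Sharp Bounds on Complier Outcomes under\\ General Violations of the Monotonicity Assumption}
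\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study what can be learned about compliers when monotonicity fails, given the share of defiers and a bound on how much the outcomes of the two groups differ. Noack (2021) bounds the complier outcome distributions in first-order stochastic dominance, for a binary instrument and a Kolmogorov--Smirnov restriction. We show that the entire identified set is the core of an explicit submodular capacity. This gives sharp bounds on the mean of every function of the outcome, and the bounds for any nested family of events are attained simultaneously. The result covers discrete or continuous instruments to which each unit responds monotonically in its own direction. It also covers every submodular heterogeneity restriction, including weighted Kolmogorov--Smirnov and total variation bounds. We prove that neither condition can be dropped. We further find the extremal distributions in convex order and, for a binary instrument, sharp bounds on every joint event of the potential outcomes. A dual formula gives sharp bounds with covariates and unrestricted responses to a finite instrument.
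\end{abstract}

\section{Introduction}

In the framework of \citet{IA94}, an instrument identifies the outcome distributions of \emph{compliers}, provided that there are no \emph{defiers}, units that the instrument pushes out of treatment. When defiers exist, the damage depends on how many there are and on how much their outcomes differ from those of compliers \citep{AIR96}. \citet{Noack} turns these two quantities into sensitivity parameters, measuring the second by the Kolmogorov--Smirnov (KS) distance. Her Theorem~1 finds the smallest and the largest feasible distribution function of compliers, and hence sharp bounds on their average and quantile treatment effects.

Many questions lie outside this result. Suppose that the instrument is a fine for not taking a medication, that it is set at several levels, and that some patients react to it with resistance. A researcher may ask how treatment changes the share of compliers whose blood pressure is in a healthy range, or whether it reduces the dispersion of blood pressure. The instrument is not binary, and neither parameter is monotone in first-order stochastic dominance. The two extreme distribution functions do not settle such questions, since a distribution between them need not be feasible \citep[Remark~1]{Noack}. Noack also observes that the KS distance is weak in the tails, and leaves weighted versions aside as less tractable.

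In this paper, we remove these limitations together. Theorem~\ref{thm:main} gives a formula for the largest feasible complier probability $v_d(B)$ of an arbitrary event $B$ under treatment status $d$. These bounds describe the whole identified set. They are attained by a single data generating process along every nested family of events, so that integrating them gives sharp bounds on all expectations. Noack's theorem is the case of a binary instrument, an unweighted KS restriction, and the family of half-lines.

The theorem has two conditions. First, the heterogeneity restriction must be submodular. On a finite outcome space, we show that no other compact convex restriction gives simultaneous attainment. Second, each unit may switch treatment at most once as the instrument increases, which is automatic for a binary instrument. Without this condition, even a largest feasible distribution function can fail to exist, and the same failure occurs with one binary covariate. For these settings we still obtain sharp bounds, although not in closed form.

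Sections~\ref{sec:setup} and~\ref{sec:par} describe the model and the sensitivity parameters. Section~\ref{sec:id} contains the main result, Section~\ref{sec:sa} the sensitivity analysis, and Section~\ref{sec:ext} the extensions and the limits of the result. Section~\ref{sec:con} concludes. The proofs are in the appendix.

\subsection*{Literature}
Our results belong first to the work on bounds with defiers, in which \citet{Noack} is the closest paper. Earlier bounds are due to \citet{RR10} and \citet{HLM17}, and our mixture decompositions follow \citet{Kit21}. \citet{KWC} characterize the group outcome distributions for a binary instrument without a heterogeneity restriction, and they stress that pointwise bounds do not suffice for spread parameters. \citet{Yap} bounds policy-relevant parameters, sharply for binary outcomes. For binary outcomes, \citet{Pic} also relaxes independence, and \citet{Tian} restrict the correlation of potential treatments. \citet{Duarte} treats discrete models by polynomial programming. The distinction between monotone individual responses and a common direction of response is emphasized by \citet{HV05}, and \citet{GH} model heterogeneous responses through random coefficients. Robust regions are taken from \citet{MP20}.

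Second, we use classical ideas about submodular functions. On a finite set, the greedy construction is due to \citet{Edm} and \citet{Sha}, and it is known that a base polyhedron intersected with a box is again a base polyhedron \citep{Fuj}. Lemma~\ref{lem:core} is a measure-theoretic version of these facts. Cores appear in partial identification in \citet{GH11}, and Choquet formulas for a band of distribution functions alone are given by \citet{TD11}. Our contribution is to show that the model with defiers has this structure, also beyond binary instruments, and to determine where the structure ends. The bounds on spread adapt the compressed and dispersed distributions of \citet{Stoye}.

\section{Setup}\label{sec:setup}

\subsection{Model}
The outcome $Y$ takes values in a Polish space $\Y$, such as $\R^k$ or a finite set. Events are Borel sets. The treatment $D$ is binary. The instrument $Z$ takes values in a Borel set $\Z\subset\R$ with a smallest and a largest point, which we normalize to $0$ and $1$. Potential outcomes $Y_0,Y_1$ and potential treatments $(D_z)_{z\in\Z}$ satisfy $D=D_Z$ and $Y=Y_D$. The data are
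\[
Q_{dz}(B)=\IP(Y\in B,D=d\mid Z=z),\qquad p(z)=Q_{1z}(\Y),
\]
which we take as known for every $z$.\footnote{For a continuous instrument, this fixes a version of the conditional distribution. A data generating process reproduces the data if $\IP(Y_d\in B,D_z=d)=Q_{dz}(B)$ for all $d$, $z$ and $B$.}

\begin{assumption}\label{ass}
(i) $(Y_0,Y_1,(D_z)_{z\in\Z})$ is independent of $Z$. (ii) $\pi_\Delta=p(1)-p(0)>0$. (iii) For each unit, $z\mapsto D_z$ is either nondecreasing or nonincreasing.
\end{assumption}

For $\Z=\{0,1\}$, part (iii) is vacuous and this is Assumption~1 of \citet{Noack}. In general, it allows for $D_z=\one\{\alpha+\beta z\ge0\}$ with random coefficients and slopes of either sign. Compliers (CO), defiers (DF), always takers and never takers are the units with $(D_0,D_1)$ equal to $(0,1)$, $(1,0)$, $(1,1)$ and $(0,0)$. We write $\mu_d$ and $\nu_d$ for the distributions of $Y_d$ among compliers and defiers.

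\subsection{Illustration}\label{sec:ill}
Let $Z$ be binary, let untreated outcomes be zero, and let $Q_{10}\{y\}=1/10$ and $Q_{11}\{y\}=3/20$ for $y=1,\dots,4$. Suppose that a fifth of the population are defiers and that the KS distance between $\mu_1$ and $\nu_1$ is at most $1/12$. By Lemma~\ref{lem:red} and equation~\eqref{eq:wald} below, $\mu_1$ is feasible exactly if
\begin{equation}\label{eq:ex}
\tfrac18\le\mu_1\{y\}\le\tfrac38,\qquad \bigl|\mu_1\{1,\dots,y\}-\tfrac y4\bigr|\le\tfrac1{12},\qquad y=1,\dots,4.
\end{equation}
The extreme distribution functions equal $y/4\pm1/12$ at $y=1,2,3$. They imply only $\mu_1\{1,3\}\le3/4$, which is also the bound without any heterogeneity restriction. The sharp bound is $1/3+3/8=17/24$, attained by $(\frac13,\frac18,\frac38,\frac16)$. It uses the KS restriction on one part of the event and the mixture restriction on the other. Our main result shows that the best such division always gives the sharp bound.

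\section{Sensitivity Parameters}\label{sec:par}

The first parameter is the share of defiers $\pdf\ge0$. The share of compliers is then $\pco=\pi_\Delta+\pdf$, and we put $\lambda=\pdf/\pi_\Delta$.

The second parameter limits outcome heterogeneity. Let $\mathcal A_d$ be a family of events that contains $\emptyset$ and $\Y$ and is closed under finite unions and intersections. A \emph{submodular tolerance} is a function $w_d:\mathcal A_d\to\R$ with $w_d(\emptyset)=w_d(\Y)=0$ and
\[
w_d(A\cup A')+w_d(A\cap A')\le w_d(A)+w_d(A').
\]
If $\pdf>0$, we impose
\begin{equation}\label{eq:het}
\nu_d(A)-\mu_d(A)\le w_d(A)\qquad\text{for all }A\in\mathcal A_d,\ d\in\{0,1\}.
\end{equation}
A data generating process is \emph{compatible} if it reproduces the data, has defier share $\pdf$, and satisfies Assumption~\ref{ass} and \eqref{eq:het}. The distributions it implies are \emph{feasible}. If no such process exists, the parameters are \emph{refuted}. There are two leading cases.

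\emph{Band restrictions.} Let $\Y=\R$, and for arbitrary functions $\omega_d^\pm:\R\to[0,\infty)$ require
\begin{equation}\label{eq:band}
-\omega_d^-(y)\le\nu_d(-\infty,y]-\mu_d(-\infty,y]\le\omega_d^+(y)\qquad\text{for all }y.
\end{equation}
The KS restriction is $\omega_d^\pm\equiv\delta$.\footnote{\citet{Noack} displays $\delta$ as equal to the KS distance. We treat it as an upper bound, as the statement about convex combinations in her theorem requires.} A weighted KS restriction is $\omega_d^\pm=\delta\omega$, and $\omega_d^+\equiv0$ imposes stochastic dominance between the groups. To write \eqref{eq:band} in the form \eqref{eq:het}, set $\omega_d^\pm(\pm\infty)=0$ and let $\mathcal A_d$ consist of the finite unions of intervals $(s,t]$, reading $(s,\infty]$ as $(s,\infty)$. If $A$ has connected components $(s_i,t_i]$, let $w_d(A)=\sum_i[\omega_d^-(s_i)+\omega_d^+(t_i)]$. This function is submodular, because no point is a left endpoint more often for $A\cup A'$ and $A\cap A'$ than for $A$ and $A'$, and the same holds for right endpoints.

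\emph{Total variation.} On any outcome space, let $w_d(A)=\delta$ for all events other than $\emptyset$ and $\Y$. Then \eqref{eq:het} bounds the total variation distance by $\delta$.

\section{Partial Identification of Outcome Distributions}\label{sec:id}

\subsection{Notation}
We write $\|\cdot\|$ for the total mass of a measure and $S^+$ for the positive part of a signed measure $S$. For $z\le z'$ in $\Z$, let
\[
S_1[z,z']=Q_{1z'}-Q_{1z},\qquad S_0[z,z']=Q_{0z}-Q_{0z'}.
\]
Taking suprema over finite partitions $z=z_0<\dots<z_n=z'$ in $\Z$, define
\[
V_d[z,z'](B)=\sup\sum_{k}S_d[z_{k-1},z_k]^+(B),\qquad
m[z,z']=\sup\sum_k\max_{d}\bigl\|S_d[z_{k-1},z_k]^+\bigr\|.
\]
Both sums increase when the partition is refined. Hence $V_d[z,z']$ is a measure, both quantities are additive over adjacent intervals, and $\|V_d[z,z']\|\le m[z,z']$. We abbreviate $V_d=V_d[0,1]$ and $m=m[0,1]$, and we put
\[
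a_d=\frac{V_d}{\pco},\qquad b_d=\frac{Q_{dd}}{\pco},\qquad G_d=\frac{S_d[0,1]}{\pi_\Delta},\qquad f_d=G_d+\lambda w_d .
\]
For a binary instrument, $V_d=(Q_{dd}-Q_{d(1-d)})^+$ and $m=\max_d\|V_d\|$.

A \emph{capacity} is an increasing function $v$ on events with $v(\emptyset)=0$ and $v(\Y)=1$. Its \emph{core} is the set of probability measures $\mu$ with $\mu(B)\le v(B)$ for all $B$. Its Choquet integral is
\[
\int h\,dv=\int_0^\infty v(h>t)\,dt-\int_{-\infty}^0\bigl(1-v(h>t)\bigr)\,dt .
\]
A \emph{chain} is a family of events that is totally ordered by inclusion.

\subsection{Preliminary Bounds}
We first leave heterogeneity unrestricted. However many values the instrument takes, the data then matter only through the number $m$ and two measures for each treatment status.

\begin{lemma}\label{lem:red}
Let $\mu_0,\mu_1$ be probability measures. They are the complier distributions of a process that satisfies Assumption~\ref{ass}, reproduces the data and has defier share $\pdf$ if and only if $\pco\ge m$ and $a_d\le\mu_d\le b_d$ for $d\in\{0,1\}$.
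\end{lemma}

In any such process, $\pi_\Delta G_d=\pco\mu_d-\pdf\nu_d$, or equivalently
\begin{equation}\label{eq:wald}
\mu_d-G_d=\lambda(\nu_d-\mu_d).
\end{equation}
Thus \eqref{eq:het} says that $\mu_d\le f_d$ on $\mathcal A_d$. If $\pdf=0$, this inequality holds automatically, because $\mu_d=G_d$. Since $\mu_d(B)=\mu_d(A)+\mu_d(B\setminus A)-\mu_d(A\setminus B)$, every feasible $\mu_d$ is bounded from above by
\begin{equation}\label{eq:v}
v_d(B)=\inf_{A\in\mathcal A_d}\bigl\{f_d(A)+b_d(B\setminus A)-a_d(A\setminus B)\bigr\}.
\end{equation}

\subsection{Identification Result}
The bounds \eqref{eq:v} exhaust the information about $(\mu_0,\mu_1)$.

\begin{theorem}\label{thm:main}
Fix $\pdf\ge0$ and submodular tolerances $w_0,w_1$. A compatible process exists if and only if $\pco\ge m$ and, for $d\in\{0,1\}$,
\begin{equation}\label{eq:feas}
a_d\le b_d\qquad\text{and}\qquad f_d(A)\ge\max\{a_d(A),\,1-b_d(A^c)\}\quad\text{for all }A\in\mathcal A_d .
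\end{equation}
In this case, the following statements hold.
\begin{enumerate}
\item[(i)] Each $v_d$ is a submodular capacity, and the identified set of $(\mu_0,\mu_1)$ is $\core(v_0)\times\core(v_1)$.
\item[(ii)] For any chains $\mathcal C_0,\mathcal C_1$, there is one compatible process with $\mu_d(B)=v_d(B)$ for all $B\in\mathcal C_d$ and both $d$.
\item[(iii)] For every $Q_{dd}$-integrable $h$, the identified set of $\E[h(Y_d)\mid\CO]$ is
\[
\Bigl[-\int(-h)\,dv_d,\ \int h\,dv_d\Bigr].
\]
\end{enumerate}
\end{theorem}

No continuity or support condition is placed on the outcome distributions. To specialize the theorem to band restrictions, define for $y,s,t\in[-\infty,\infty]$
\begin{gather*}
L_d(y)=G_d(-\infty,y]-\lambda\omega_d^-(y),\qquad U_d(y)=G_d(-\infty,y]+\lambda\omega_d^+(y),\\
\rho_d(s,t)=b_d(s,t]\ \text{ if }s\le t,\qquad \rho_d(s,t)=-a_d(t,s]\ \text{ if }s>t .
\end{gather*}

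\begin{corollary}\label{cor:band}
Impose \eqref{eq:band} and suppose that the parameters are not refuted. Then
\[
v_d(B)=b_d(B)-\sup\sum_{i=1}^n\bigl[b_d(I_i\cap B)+a_d(I_i\setminus B)-U_d(t_i)+L_d(s_i)\bigr],
\]
where $I_i=(s_i,t_i]$ and the supremum is over $n\ge0$ and $-\infty\le s_1<t_1<s_2<\dots<t_n\le\infty$. The smallest and the largest feasible distribution functions of $\mu_d$ are
\[
\underline F_d(y)=\sup_{t\in[-\infty,\infty]}\{L_d(t)-\rho_d(y,t)\},\qquad
\overline F_d(y)=\inf_{s\in[-\infty,\infty]}\{U_d(s)+\rho_d(s,y)\}.
\]
\end{corollary}

\begin{remark}
For $\Z=\{0,1\}$ and $\omega_d^\pm\equiv\delta$, the last statement and the convexity of the core give Theorem~1 of \citet{Noack}. Her nested envelopes reduce to a single supremum or infimum, and weights add no complexity.
\end{remark}

\begin{remark}
Under the total variation restriction, the infimum in \eqref{eq:v} can be taken pointwise. With $\wedge$ denoting the minimum of signed measures, this gives
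\[
v_d(B)=\min\bigl\{b_d(B),\ 1-a_d(B^c),\ \lambda\delta+(G_d\wedge b_d)(B)-(a_d-G_d)^+(B^c)\bigr\}.
\]
\end{remark}

\section{Sensitivity Analysis}\label{sec:sa}

In this section, we use the weighted KS restriction $\omega_d^\pm=\delta\omega$, where $\omega$ is positive on $\R$ and zero at $\pm\infty$.

\subsection{Sensitivity Region}
This region consists of the pairs $(\pdf,\delta)$ that are not refuted. Let $\underline\delta(0)=0$ and, for $\pdf>0$,
\[
\underline\delta(\pdf)=\frac1\lambda\,\max_{d}\,\sup_{s,t}\frac{G_d(-\infty,t]-G_d(-\infty,s]-\rho_d(s,t)}{\omega(s)+\omega(t)},
\]
where $s,t\in[-\infty,\infty]$ are not both infinite.

\begin{proposition}\label{prop:sr}
If $V_d\le Q_{dd}$ for both $d$, the sensitivity region is
\[
\bigl\{(\pdf,\delta):\ m-\pi_\Delta\le\pdf\le\min\{p(0),1-p(1)\},\ \ \delta\ge\underline\delta(\pdf)\bigr\}.
\]
Otherwise it is empty.
\end{proposition}

For a binary instrument, the range of $\pdf$ is that of \citet[Proposition~1]{Noack}.

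\subsection{Robust Region}
Consider the conclusion $\E[h_1(Y_1)-h_0(Y_0)\mid\CO]\ge\theta$, where $h_d$ is any $Q_{dd}$-integrable function. By Theorem~\ref{thm:main}, it holds in every process compatible with a point of the sensitivity region if and only if
\[
-\int(-h_1)\,dv_1-\int h_0\,dv_0\ge\theta .
\]
This inequality therefore describes the exact robust region. The choice $h_0(y)=h_1(y)=y$ gives the local average treatment effect.

\section{Extensions}\label{sec:ext}

Throughout this section, the sensitivity parameters are not refuted.

\subsection{Spread Parameters}
Impose \eqref{eq:band}, fix $d$, and suppose that $Q_{dd}$ has a finite first moment. With $\med$ denoting the middle one of three numbers, let
\[
F_c^+(y)=\med\{\underline F_d(y),\,a_d(-\infty,y]+c,\,\overline F_d(y)\},\qquad
F_c^-(y)=\med\{\underline F_d(y),\,b_d(-\infty,y]-c,\,\overline F_d(y)\}.
\]
We write $F\le_{cx}F'$ if $F'$ is a mean-preserving spread of $F$.

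\begin{theorem}\label{thm:cx}
For every $c\in\R$, the functions $F_c^+$ and $F_c^-$ are feasible distribution functions of $\mu_d$. For every feasible mean $\theta$, there are $c,c'$ such that
\[
F_{c'}^-\le_{cx}F\le_{cx}F_c^+\qquad\text{for all feasible $F$ with mean $\theta$.}
\]
\end{theorem}

For any parameter that increases under mean-preserving spreads, such as the variance or the Gini coefficient of a positive outcome, sharp bounds thus require only a search over the scalar $c$.

\subsection{Joint Distribution of Potential Outcomes}
For a binary instrument, the capacities also determine the bounds on joint events.

\begin{theorem}\label{thm:joint}
Let $\Z=\{0,1\}$. For every Borel function $h:\Y^2\to[0,1]$,
\[
\sup\E[h(Y_0,Y_1)\mid\CO]=\inf\Bigl\{\int g_0\,dv_0+\int g_1\,dv_1\Bigr\},
\]
where the supremum is over compatible processes and the infimum is over Borel functions $g_d:\Y\to[0,1]$ with $g_0(y_0)+g_1(y_1)\ge h(y_0,y_1)$. For every event $E\subset\Y^2$,
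\[
\sup\IP\bigl((Y_0,Y_1)\in E\mid\CO\bigr)=\inf\bigl\{v_0(B_0)+v_1(B_1):\ E\subset(B_0\times\Y)\cup(\Y\times B_1)\bigr\}.
\]
\end{theorem}

Lower bounds follow by taking complements. For example, the sharp lower bound on the share of compliers whose outcome is changed by treatment is $1-\inf_B\{v_0(B)+v_1(B^c)\}$. The second formula is an analogue of the polymatroid intersection theorem of \citet{Edm}.

\subsection{Intermediate Margins}
With a multivalued instrument, one may be interested in the units that enter treatment between two values $z<z'$, where $(z,z')\ne(0,1)$. Let $\kappa=\IP(D_z<D_{z'})$ be their share.

\begin{proposition}\label{prop:mid}
The identified set of $\kappa$ is the interval from $m[z,z']$ to $m[z,z']+\pco-m$. Given $\kappa>0$ in this set,
\[
\kappa\,\IP(Y_d\in B\mid D_z<D_{z'})\le V_d[z,z'](B)+\min\bigl\{\kappa-\|V_d[z,z']\|,\ \pco v_d(B)-V_d(B)\bigr\}.
\]
For any chains $\mathcal C_0,\mathcal C_1$, one compatible process with this $\kappa$ attains equality for all $B\in\mathcal C_d$ and both $d$.
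\end{proposition}

\subsection{Limits of the Identification Result}
It is natural to ask whether simultaneous attainment extends to all convex heterogeneity restrictions, to all responses to the instrument, or to covariates. In each case it does not.

\begin{proposition}\label{prop:lim}
(i) Let $\Y$ be finite and let $\mathcal K$ be a nonempty compact convex set of signed measures with total mass zero. Replace \eqref{eq:het} by $\nu_d-\mu_d\in\delta\mathcal K$, with $\delta>0$. The sharp upper bounds on $\mu_d$ are attained simultaneously along every chain, for all data and all nonrefuted $(\pdf,\delta)$, if and only if $\mathcal K=\{x:x(\Y)=0,\ x\le w\}$ for a submodular tolerance $w$.

(ii) Under the KS restriction, a largest feasible distribution function of $\mu_1$ need not exist if $Z$ takes three values and Assumption~\ref{ass}(iii) is dropped. The same holds if $Z$ is binary and randomized and a binary pretreatment covariate is observed.
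\end{proposition}

In part (ii), the parameters $(\pdf,\delta)$ still refer to the whole population.

\subsection{Unrestricted Responses and Covariates}
Sharp bounds on average effects remain available in the settings of Proposition~\ref{prop:lim}(ii). Let $\Y=\R$, let $\Z$ be finite, and let $X$ be a covariate with values in a Polish space. We require independence only conditionally on $X$, with $\IP(Z=z\mid X)>0$ for all $z$. In place of Assumption~\ref{ass}(iii), the pattern $(D_z)_{z\in\Z}$ lies in a given set $\mathcal T\subset\{0,1\}^{\Z}$, which may contain all patterns. Redefine
\[
Q_{dz}(dx,dy)=\IP(X\in dx)\,\IP(Y\in dy,D=d\mid Z=z,X=x),
\]
and compute $\pi_\Delta>0$ and $G_d$ from the $y$-marginals. We impose the defier share $\pdf$ and the KS bound $\delta$ on the whole population.

Let $q_{dz}$ be the density of $Q_{dz}$ with respect to $\xi=\sum_{d,z}Q_{dz}$. Let $\mathcal T_d$ contain the patterns in $\mathcal T$ that take the value $d$ somewhere, and define the polytope
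\[
N_d(x,y)=\Bigl\{n\in\R_+^{\mathcal T_d}:\ \sum_{\tau:\tau_z=d}n_\tau=q_{dz}(x,y)\text{ for all }z\Bigr\}.
\]
For a step function $\phi=c_0+\sum_{j=1}^kc_j\one_{(-\infty,y_j]}$ with distinct $y_j$, put $J(\phi)=\sum_{j=1}^k|c_j|$.

\begin{proposition}\label{prop:dual}
For $\xi$-integrable functions $h_0,h_1$ of the outcome, the largest feasible value of $\E[h_0(Y_0)+h_1(Y_1)\mid\CO]$ is
\[
\inf_{\phi,g}\ \sum_{d=0}^1\Bigl\{\int\phi_d\,dG_d+\lambda\delta J(\phi_d)+\frac1{\pco}\int\max_{n\in N_d(x,y)}\sum_{\tau\in\mathcal T_d}u_{d\tau}(x,y)\,n_\tau\ d\xi\Bigr\},
\]
where $u_{d\tau}(x,y)=\one\{\tau_0<\tau_1\}(h_d-\phi_d)(y)+(-1)^dg_\tau(x)$. The infimum is over step functions $\phi_0,\phi_1$ and bounded Borel functions $g_\tau$, with $g_\tau=0$ for constant patterns.
\end{proposition}

Every choice of $(\phi,g)$ gives a valid bound. Taking $h_1(y)=-h_0(y)=\pm y$ yields the sharp bounds on the local average treatment effect.

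\section{Conclusion}\label{sec:con}

Given the share of defiers and a submodular limit on heterogeneity, two explicit capacities describe everything that the data reveal about the marginal outcome distributions of compliers. This extends the sensitivity analysis of \citet{Noack} to non-monotone parameters, weighted restrictions and ordered instruments. Our results concern identification only. We have not addressed inference, nor the joint distribution of potential outcomes for a multivalued instrument.

\appendix
\bigskip
\begin{center}\Large\scshape Appendix\end{center}

\section{Proofs of Main Results}

\subsection{Proof of Lemma~\ref{lem:red}}
\emph{Necessity.} For $z<z'$,
\[
S_d[z,z']=\IP(Y_d\in\cdot,\,D_z<D_{z'})-\IP(Y_d\in\cdot,\,D_z>D_{z'}),
\]
so the first measure on the right dominates $S_d[z,z']^+$. For any partition of $[z,z']$, Assumption~\ref{ass}(iii) makes $\{D_z<D_{z'}\}$ the disjoint union of the events $\{D_{z_{k-1}}<D_{z_k}\}$. Summing over $k$ and taking suprema gives
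\begin{equation}\label{eq:nec}
\IP(Y_d\in\cdot,\,D_z<D_{z'})\ge V_d[z,z'],\qquad \IP(D_z<D_{z'})\ge m[z,z'].
\end{equation}
For $[0,1]$, this says that $\mu_d\ge a_d$ and $\pco\ge m$. Compliers have $D_d=d$, so $\mu_d\le b_d$.

\emph{Sufficiency.} Call a pair of families of finite measures $(C_0^\zeta,C_1^\zeta)$, indexed by the points $\zeta$ of $\Z$ in an interval, \emph{admissible} if both start at zero and
\[
C_d^{\zeta'}-C_d^{\zeta}\ge S_d[\zeta,\zeta']^+\quad(\zeta<\zeta'),\qquad \|C_0^\zeta\|=\|C_1^\zeta\|.
\]
The measure $C_d^\zeta$ will describe the compliers who have entered treatment by $\zeta$.

\emph{Step 1. If $z<z'$ and the finite measures $K_d\ge V_d[z,z']$ have a common mass $\kappa\ge m[z,z']$, then some admissible pair on $[z,z']$ ends at $(K_0,K_1)$.} Put
\begin{gather*}
c(\zeta)=m[z,\zeta]+\frac{\zeta-z}{z'-z}\bigl(\kappa-m[z,z']\bigr),\qquad r_d(\zeta)=c(\zeta)-\|V_d[z,\zeta]\|,\\
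C_d^\zeta=V_d[z,\zeta]+\frac{r_d(\zeta)}{r_d(z')}\bigl(K_d-V_d[z,z']\bigr),
\end{gather*}
with $0/0=0$. By additivity and $\|V_d[\zeta,\zeta']\|\le m[\zeta,\zeta']$, the function $r_d$ is nondecreasing from $0$ to $\|K_d-V_d[z,z']\|$. Hence $\|C_d^\zeta\|=c(\zeta)$, $C_d^{z'}=K_d$, and $C_d^{\zeta'}-C_d^\zeta\ge V_d[\zeta,\zeta']\ge S_d[\zeta,\zeta']^+$.

\emph{Step 2. For any admissible pair on $[0,1]$ with $C_d^1\le Q_{dd}$, some process satisfies Assumption~\ref{ass}, reproduces the data, and has $\IP(Y_d\in\cdot,\,D_0<D_\zeta)=C_d^\zeta$.}

Consider a nondecreasing family of finite measures $K^\zeta$ with $K^0=0$ and masses $k(\zeta)$. We claim that there is a measure $\Gamma$ on $(0,k(1)]\times\Y$ whose first marginal is Lebesgue measure and which satisfies $\Gamma((0,k(\zeta)]\times\cdot)=K^\zeta$. Indeed, the map $k(\zeta)\mapsto K^\zeta$ is well defined and $1$-Lipschitz in the variation norm. Extend it to the closure of its domain by continuity and to $[0,k(1)]$ by linear interpolation. This gives a nondecreasing family $K_u$ with $\|K_u\|=u$. After identifying $\Y$ with a Borel subset of $\R$, the function $K_u(-\infty,y]$ is a bivariate distribution function, and it defines $\Gamma$.

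Apply the claim to $C_0^\zeta$ and $C_1^\zeta$, which have common masses $c(\zeta)$. Join the two resulting measures by making the outcomes conditionally independent given the first coordinate $T$. These units are the compliers, with $D_\zeta=\one\{T\le c(\zeta)\}$.

The families $M_d^\zeta=C_d^\zeta-S_d[0,\zeta]$ are also nondecreasing and start at zero. They have common masses $e(\zeta)=c(\zeta)-p(\zeta)+p(0)$. The same construction gives the defiers, with $D_\zeta=\one\{T>e(\zeta)\}$.

Give always takers the measure $Q_{11}-C_1^1$ for $Y_1$, give never takers the measure $Q_{00}-C_0^1$ for $Y_0$, and set their other outcome to a constant. The four groups have total mass
\[
c(1)+[c(1)-\pi_\Delta]+[p(1)-c(1)]+[1-p(0)-c(1)]=1 .
\]
Draw $Z$ independently. The data are reproduced, since
\begin{align*}
\IP(Y_1\in\cdot,\,D_\zeta=1)&=(Q_{11}-C_1^1)+C_1^\zeta+(M_1^1-M_1^\zeta)=Q_{11}-S_1[\zeta,1]=Q_{1\zeta},\\
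\IP(Y_0\in\cdot,\,D_\zeta=0)&=(Q_{00}-C_0^1)+(C_0^1-C_0^\zeta)+M_0^\zeta=Q_{00}-S_0[0,\zeta]=Q_{0\zeta}.
\end{align*}
Sufficiency follows from Step~1 on $[0,1]$ with $K_d=\pco\mu_d$, followed by Step~2. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
We drop the index $d$ in the next lemma, and we give measures the topology of convergence on every event.

\begin{lemma}\label{lem:core}
Let $a,b$ be finite measures. Let $\mathcal A$ be as in Section~\ref{sec:par}, and let $f$ be submodular on $\mathcal A$ with $f(\emptyset)=0$ and $f(\Y)=1$. The set $\mathcal M$ of probability measures with $a\le\mu\le b$ and $\mu\le f$ on $\mathcal A$ is nonempty if and only if \eqref{eq:feas} holds. In this case, \eqref{eq:v} defines a submodular capacity $v$, the set $\mathcal M$ is compact and equals $\core(v)$, and for every chain some $\mu\in\mathcal M$ agrees with $v$ on that chain.
\end{lemma}

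\begin{proof}
Condition \eqref{eq:feas} is necessary, because $a\le\mu\le b$ implies $\mu(A)\ge\max\{a(A),1-b(A^c)\}$. Now assume that it holds.

\emph{Step 1: Properties of $v$.} By \eqref{eq:feas}, $v(\emptyset)=\inf_A\{f(A)-a(A)\}=0$ and $v(\Y)=\inf_A\{f(A)+b(A^c)\}=1$. Write the expression in \eqref{eq:v} as
\[
\Phi(A,B)=f(A)+a(B)-a(A)+(b-a)(B\setminus A).
\]
For $B\subset B'$, the difference $\Phi(A,B')-\Phi(A,B)$ lies between $a(B'\setminus B)$ and $b(B'\setminus B)$ for every $A$. Therefore
\begin{equation}\label{eq:inc}
a(B'\setminus B)\le v(B')-v(B)\le b(B'\setminus B),
\end{equation}
and $v$ is a capacity. For arbitrary sets, we have pointwise
\[
\one_{(B\cup B')\setminus(A\cup A')}+\one_{(B\cap B')\setminus(A\cap A')}\le\one_{B\setminus A}+\one_{B'\setminus A'} .
\]
Since $b-a\ge0$ and $f$ is submodular, it follows that
\[
\Phi(A\cup A',B\cup B')+\Phi(A\cap A',B\cap B')\le\Phi(A,B)+\Phi(A',B').
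\]
The left side is at least $v(B\cup B')+v(B\cap B')$. Taking the infimum over $A$ and $A'$ shows that $v$ is submodular.

\emph{Step 2: The core.} The argument before \eqref{eq:v} gives $\mathcal M\subset\core(v)$. Conversely, the choices $\emptyset$, $\Y$ and $A$ in the infimum give $v(B)\le b(B)$, $v(B^c)\le1-a(B)$ and $v(A)\le f(A)$. Thus $\core(v)\subset\mathcal M$.

\emph{Step 3: Chains.} Let $\mathcal I$ be the set of probability measures between $a$ and $b$. A nonnegative, finitely additive set function dominated by $b$ is countably additive. Hence $\mathcal I$ is closed in a product of copies of $[0,1]$, and so it is compact, as is its closed subset $\mathcal M$.

Fix a chain $\mathcal C$. The conditions $\mu(B)\le v(B)$ for all events and $\mu(B)=v(B)$ for $B\in\mathcal C$ are closed, so it suffices to satisfy any finite number of them within $\mathcal I$. Let $E_1,\dots,E_n$ be the atoms of the algebra generated by the finitely many events involved. Order them so that each member of $\mathcal C$ among these events is one of the sets $H_j=E_1\cup\dots\cup E_j$, with $H_0=\emptyset$. By \eqref{eq:inc}, there are $\gamma_j\in[0,1]$ such that the measure $\mu$ that equals $a+\gamma_j(b-a)$ on $E_j$ satisfies
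\[
\mu(E_j)=v(H_j)-v(H_{j-1}).
\]
Then $\mu\in\mathcal I$ and $\mu(H_j)=v(H_j)$. If $B$ is a union of atoms and $E_j\subset B$, submodularity applied to $H_{j-1}$ and $B\cap H_j$ gives $\mu(E_j)\le v(B\cap H_j)-v(B\cap H_{j-1})$. Summing over these $j$ yields $\mu(B)\le v(B)$. This proves attainment on $\mathcal C$, and in particular that $\mathcal M$ is nonempty.
\end{proof}

By Lemma~\ref{lem:red} and \eqref{eq:wald}, the identified set is empty if $\pco<m$, and it is $\mathcal M_0\times\mathcal M_1$ otherwise. Since $G_d$ is additive with total mass one, Lemma~\ref{lem:core} applies to $f_d$. It gives the existence criterion and parts (i) and (ii).

For (iii), note that $\int h\,d\mu$ equals the Choquet integral with $\mu$ in place of $v_d$. It is therefore at most $\int h\,dv_d$ on the core, with equality for a measure that agrees with $v_d$ on the chain of sets $\{h>t\}$. The same argument applies to $-h$, and convexity of the core gives the intermediate values. \qed

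\subsection{Proof of Corollary~\ref{cor:band} and Proposition~\ref{prop:sr}}
We drop the index $d$. If $A$ has components $I_i=(s_i,t_i]$, then $f(A)=\sum_i[U(t_i)-L(s_i)]$. Inserting this and $b(B\setminus A)=b(B)-b(A\cap B)$ into \eqref{eq:v} gives the formula for $v$.

The remaining claims follow from the extension argument of \citet{McS}. Suppose that $a\le b$. Then $\rho(s,t)$ is the largest value of $\mu(-\infty,t]-\mu(-\infty,s]$ over all measures between $a$ and $b$, so $\rho$ satisfies the triangle inequality. Let $\mathcal F$ be the class of real functions on $[-\infty,\infty]$ with $F(t)-F(s)\le\rho(s,t)$ for all $s,t$. Equivalently,
\[
a(s,t]\le F(t)-F(s)\le b(s,t]\qquad\text{for }s<t .
\]
This class is closed under adding constants and under finite-valued suprema and infima. It contains $\rho(s,\cdot)$ and $-\rho(\cdot,t)$. Its members are right-continuous, and continuous at $\pm\infty$. Both $L$ and $U$ equal $0$ at $-\infty$ and $1$ at $\infty$. Hence the distribution functions of the measures in $\mathcal M$ are exactly the $F\in\mathcal F$ with $L\le F\le U$.

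Any such $F$ satisfies $\underline F\le F\le\overline F$, and its existence implies
\begin{equation}\label{eq:pair}
L(t)-U(s)\le\rho(s,t)\qquad\text{for all }s,t\in[-\infty,\infty].
\end{equation}
Conversely, \eqref{eq:pair} places both $\underline F$ and $\overline F$ between $L$ and $U$, and they belong to $\mathcal F$. This proves the corollary. It also shows that the parameters are not refuted if and only if $\pco\ge m$ and, for both $d$, $V_d\le Q_{dd}$ and \eqref{eq:pair} hold.

For infinite $s$ and $t$, condition \eqref{eq:pair} reads $\|a_d\|\le1\le\|b_d\|$. The first inequality follows from $\pco\ge m$. The second holds for both $d$ exactly if $\pdf\le\min\{p(0),1-p(1)\}$. If $\pdf>0$, the other pairs give $\delta\ge\underline\delta(\pdf)$. If $\pdf=0$, heterogeneity is not restricted, and Lemma~\ref{lem:red} applies to a mixture of $a_d$ and $b_d$ with mass one. \qed

\subsection{Proof of Theorem~\ref{thm:cx}}
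The functions $F_c^\pm$ are formed from members of $\mathcal F$ by minima and maxima, and they lie between $\underline F$ and $\overline F$. They are therefore feasible. We have $F_0^+=\underline F=F_{\|b\|}^-$ and $F_1^+=\overline F=F_0^-$. The mean of a feasible $F$ equals the mean of $\underline F$ minus $\int(F-\underline F)\,dy$, and $\overline F-\underline F$ is integrable. By dominated convergence, the means of $F_c^\pm$ are continuous in $c$. We can thus choose $c,c'$ such that $F_c^+$ and $F_{c'}^-$ have mean $\theta$.

Let $F$ be feasible with mean $\theta$. Since $F(y)-a(-\infty,y]$ is nondecreasing, there is a $y_0\in[-\infty,\infty]$ such that $F(y)\le a(-\infty,y]+c$ for $y<y_0$, with the reverse inequality for $y>y_0$. As $\underline F\le F\le\overline F$, the difference $F_c^+-F$ is nonnegative to the left of $y_0$ and nonpositive to the right. Its integral is zero, so $\int_{-\infty}^t(F_c^+-F)\,dy\ge0$ for all $t$. This is $F\le_{cx}F_c^+$. Likewise, $b(-\infty,y]-F(y)$ is nondecreasing, so $F-F_{c'}^-$ is first nonnegative and then nonpositive. Hence $F_{c'}^-\le_{cx}F$. \qed

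\subsection{Proof of Theorem~\ref{thm:joint}}
We use two published results. By \citet{Kel}, for Borel probability measures $\mu_0,\mu_1$ on Polish spaces and a Borel function $h$ with values in $[0,1]$, the supremum of the integral of $h$ over all couplings equals the infimum of $\int g_0\,d\mu_0+\int g_1\,d\mu_1$ over integrable Borel functions with $g_0(y_0)+g_1(y_1)\ge h(y_0,y_1)$. One may take the $g_d$ in $[0,1]$, by shifting a constant between them so that both are nonnegative and then truncating at one. By \citet{Fan}, $\max_x\inf_y\Lambda=\inf_y\max_x\Lambda$ if $x$ ranges over a compact convex subset of a Hausdorff topological vector space, $y$ ranges over a convex set, and the real function $\Lambda$ is continuous and concave in $x$ and convex in $y$.

With a binary instrument, all compliers have the same potential treatments. Changing the coupling of their outcomes therefore affects neither the data nor \eqref{eq:het}. By Kellerer's theorem, the supremum in question is
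\[
\sup_{(\mu_0,\mu_1)\in\mathcal M_0\times\mathcal M_1}\ \inf_{g_0,g_1}\Bigl\{\int g_0\,d\mu_0+\int g_1\,d\mu_1\Bigr\}.
\]
The expression in braces is continuous in $(\mu_0,\mu_1)$, because bounded Borel functions are uniform limits of simple ones. Fan's theorem and Theorem~\ref{thm:main}(iii) now give the first formula.

For $h=\one_E$, the indicators of any cover $(B_0,B_1)$ are admissible choices of $(g_0,g_1)$. Conversely, for admissible $g_0,g_1$ and $t\in(0,1)$, the sets $B_0^t=\{g_0>t\}$ and $B_1^t=\{g_1\ge1-t\}$ cover $E$. By monotonicity, $v_1(g_1\ge u)=v_1(g_1>u)$ for all but countably many $u$. Therefore
\[
\int g_0\,dv_0+\int g_1\,dv_1=\int_0^1\bigl[v_0(B_0^t)+v_1(B_1^t)\bigr]\,dt,
\]
which is at least the infimum over covers. \qed

\subsection{Proof of Proposition~\ref{prop:mid}}
In a compatible process, let $R_d=\pco\mu_d-V_d$ and $R_d'=\IP(Y_d\in\cdot,\,D_z<D_{z'})-V_d[z,z']$. Applying \eqref{eq:nec} to $[0,z]$, $[z,z']$ and $[z',1]$ gives
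\[
0\le R_d'\le R_d,\qquad \kappa\ge m[z,z'],\qquad \pco-\kappa\ge m-m[z,z'].
\]
Since $R_d'$ has mass $k_d=\kappa-\|V_d[z,z']\|$, the stated bounds are valid.

Conversely, fix $\kappa$ in the stated interval and choose feasible $\mu_d$ that agree with $v_d$ on $\mathcal C_d$. Define $R_d$ and $k_d$ as above, so that $0\le k_d\le\|R_d\|$. There is a measure $R_d'\le R_d$ of mass $k_d$ with $R_d'(B)=\min\{k_d,R_d(B)\}$ on $\mathcal C_d$. This is trivial for $k_d=0$, and otherwise it follows from Lemma~\ref{lem:core} with $a=0$, $b=R_d/k_d$ and $\mathcal A=\{\emptyset,\Y\}$.

Choose $\kappa_-\ge m[0,z]$ and $\kappa_+\ge m[z',1]$ with sum $\pco-\kappa$, taking zero for an interval that is a single point. Divide $R_d-R_d'$ into two multiples of itself, with masses $\kappa_--\|V_d[0,z]\|$ and $\kappa_+-\|V_d[z',1]\|$. Add these to $V_d[0,z]$ and $V_d[z',1]$, and add $R_d'$ to $V_d[z,z']$. Step~1 in the proof of Lemma~\ref{lem:red} gives an admissible pair on each nondegenerate interval. Since positive parts are subadditive, their concatenation is admissible, and it ends at $(\pco\mu_0,\pco\mu_1)$. Step~2 gives the required process. \qed

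\subsection{Proof of Proposition~\ref{prop:lim}}
(i) Sufficiency follows from Theorem~\ref{thm:main}. For necessity, take a binary instrument with $p(0)=2/5$ and $p(1)=3/5$, let every $Q_{dz}$ be a multiple of the uniform distribution $G$, and let $\pdf=1/5$. Then $\lambda=1$, $a_d=G/2$ and $b_d=3G/2$. By Lemma~\ref{lem:red} and \eqref{eq:wald}, the identified set of $\mu_d$ is $G+\delta\mathcal K$ for small $\delta$. Thus $w(A)=\max_{x\in\mathcal K}x(A)$ is attained simultaneously along every chain.

If $x$ attains $w$ at $A\cap A'$ and $A\cup A'$, then
\[
w(A\cap A')+w(A\cup A')=x(A)+x(A')\le w(A)+w(A'),
\]
so $w$ is a submodular tolerance. Now let $x'\le w$ have total mass zero, and let $h$ be any function. For an $x\in\mathcal K$ that attains $w$ on the sets $\{h>t\}$,
\[
\int h\,dx'=\int_\R x'(h>t)\,dt\le\int_\R w(h>t)\,dt=\int h\,dx .
\]
No hyperplane strictly separates $x'$ from $\mathcal K$, and hence $x'\in\mathcal K$.

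(ii) Start from Section~\ref{sec:ill}, where compliers have share $2/5$ and never takers have share $1/5$. The distributions
\[
\mu'=(\tfrac13,\tfrac14,\tfrac16,\tfrac14),\qquad\mu''=(\tfrac14,\tfrac13,\tfrac14,\tfrac16)
\]
satisfy \eqref{eq:ex}. For $\mu\in\{\mu',\mu''\}$, take a process with $\mu_1=\mu$, and give the unobserved outcome $Y_1$ of never takers the masses $\frac15-\frac25\mu\{y\}$ at $y=2,4$. These masses are positive and sum to $1/5$. In both processes, $\IP(Y_1=2)=\IP(Y_1=4)=3/10$. Let $W=\one\{Y_1\text{ is even}\}$. Either add an instrument value $1/2$ with $D_{1/2}=W$, or reveal $X=W$ as a covariate. In each case, the two processes generate the same enlarged data, so $\mu'$ and $\mu''$ remain feasible.

In each case, every feasible $\mu_1$ has $\mu_1\{2,4\}\ge1/2$. With the third instrument value, this follows from
\[
\tfrac35=Q_{1,1/2}\{2,4\}\le\IP(Y_1\in\{2,4\})\le Q_{10}\{2,4\}+\tfrac25\mu_1\{2,4\}+\tfrac15 .
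\]
With the covariate, compliers with odd $Y_1$ must have $X=0$, because they are treated when $Z=1$. Hence $\frac25\mu_1\{1,3\}\le\IP(X=0,D=0\mid Z=0)=\frac15$.

By \eqref{eq:ex}, a feasible distribution function above those of $\mu'$ and $\mu''$ would have to equal $y/4+1/12$ at $y=1,2,3$. It would give $\{2,4\}$ probability $5/12$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:dual}}
Let $\mathcal N$ be the set of measurable families $n=(n_{d\tau})$ with $n_d(x,y)\in N_d(x,y)$ for both $d$ and $\xi$-almost all $(x,y)$. It is convex, bounded and weak-$*$ closed in a finite product of copies of $L^\infty(\xi)$, and hence weak-$*$ compact.

In a process that reproduces the data, the densities of the measures $\IP((X,Y_d)\in\cdot,\,(D_z)_z=\tau)$, for $\tau\in\mathcal T_d$, form an element of $\mathcal N$. For nonconstant $\tau$, the measures $n_{0\tau}\xi$ and $n_{1\tau}\xi$ have the same $x$-marginal. Conversely, any $n\in\mathcal N$ with this property arises from such a process. Indeed, summing the constraints for a fixed $z$ over $d$ shows that the $x$-marginals of all patterns add up to the distribution of $X$. We may then draw $Y_0$ and $Y_1$ independently given $(X,\tau)$, set outcomes that are never observed to zero, and draw $Z$ independently given $X$.

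Let $\mu_d$ be the $y$-marginal of $\pco^{-1}\sum_{\tau:\tau_0<\tau_1}n_{d\tau}\xi$. By \eqref{eq:wald}, the process satisfies the sensitivity restrictions exactly if $\|\mu_d\|=1$ and $|(\mu_d-G_d)(-\infty,y]|\le\lambda\delta$ for all $y$ and both $d$. Define
\[
\Lambda(n;\phi,g)=\sum_d\Bigl\{\int\phi_d\,dG_d+\lambda\delta J(\phi_d)+\frac1{\pco}\sum_{\tau\in\mathcal T_d}\int u_{d\tau}n_{d\tau}\,d\xi\Bigr\}.
\]
The infimum of $\Lambda$ over $(\phi,g)$ equals $\sum_d\int h_d\,d\mu_d$ if all these conditions hold, and it equals $-\infty$ otherwise. Here $g$ enforces the equality of the $x$-marginals, the constant in $\phi_d$ enforces $\|\mu_d\|=1$, and the jumps of $\phi_d$ enforce the KS bound. The function $\Lambda$ is affine and weak-$*$ continuous in $n$ and convex in $(\phi,g)$, so Fan's theorem allows us to exchange the maximum and the infimum. Finally, the maximum over $\mathcal N$ can be taken pointwise. The vertices of $N_d(x,y)$ are among finitely many linear functions of $(q_{dz}(x,y))_z$, so a maximizing vertex can be chosen measurably. \qed

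\begin{thebibliography}{99}\small
\bibitem[Angrist et al.(1996)]{AIR96} Angrist, J. D., G. W. Imbens, and D. B. Rubin (1996). Identification of causal effects using instrumental variables. \emph{Journal of the American Statistical Association} 91, 444--455.
\bibitem[Duarte(2026)]{Duarte} Duarte, G. (2026). A general approach for assessing sensitivity to violations of causal assumptions. arXiv:2611.02239.
\bibitem[Edmonds(1970)]{Edm} Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 69--87. Gordon and Breach.
\bibitem[Fan(1953)]{Fan} Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 42--47.
\bibitem[Fujishige(2005)]{Fuj} Fujishige, S. (2005). \emph{Submodular Functions and Optimization}, 2nd ed. Elsevier.
\bibitem[Galichon and Henry(2011)]{GH11} Galichon, A., and M. Henry (2011). Set identification in models with multiple equilibria. \emph{Review of Economic Studies} 78, 1264--1298.
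\bibitem[Gautier and Hoderlein(2015)]{GH} Gautier, E., and S. Hoderlein (2015). A triangular treatment effect model with random coefficients in the selection equation. arXiv:1109.0362.
\bibitem[Heckman and Vytlacil(2005)]{HV05} Heckman, J. J., and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica} 73, 669--738.
\bibitem[Huber et al.(2017)]{HLM17} Huber, M., L. Laff\'ers, and G. Mellace (2017). Sharp IV bounds on average treatment effects on the treated and other populations under endogeneity and noncompliance. \emph{Journal of Applied Econometrics} 32, 56--79.
\bibitem[Imbens and Angrist(1994)]{IA94} Imbens, G. W., and J. D. Angrist (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62, 467--475.
\bibitem[K\'edagni et al.(2024)]{KWC} K\'edagni, D., H. Wu, and Y. Cui (2024). Robust identification in randomized experiments with noncompliance. arXiv:2408.03530.
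\bibitem[Kellerer(1984)]{Kel} Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 67, 399--432.
\bibitem[Kitagawa(2021)]{Kit21} Kitagawa, T. (2021). The identification region of the potential outcome distributions under instrument independence. \emph{Journal of Econometrics} 225, 231--253.
\bibitem[Masten and Poirier(2020)]{MP20} Masten, M. A., and A. Poirier (2020). Inference on breakdown frontiers. \emph{Quantitative Economics} 11, 41--111.
\bibitem[McShane(1934)]{McS} McShane, E. J. (1934). Extension of range of functions. \emph{Bulletin of the American Mathematical Society} 40, 837--842.
\bibitem[Noack(2021)]{Noack} Noack, C. (2021). Sensitivity of LATE estimates to violations of the monotonicity assumption. arXiv:2106.06421.
\bibitem[Picchetti(2026)]{Pic} Picchetti, P. (2026). Sensitivity analysis for instrumental variables under joint relaxations of monotonicity and independence. arXiv:2603.25529.
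\bibitem[Richardson and Robins(2010)]{RR10} Richardson, T. S., and J. M. Robins (2010). Analysis of the binary instrumental variable model. In \emph{Heuristics, Probability and Causality: A Tribute to Judea Pearl}, 415--444. College Publications.
\bibitem[Shapley(1971)]{Sha} Shapley, L. S. (1971). Cores of convex games. \emph{International Journal of Game Theory} 1, 11--26.
\bibitem[Stoye(2010)]{Stoye} Stoye, J. (2010). Partial identification of spread parameters. \emph{Quantitative Economics} 1, 323--357.
\bibitem[Tian et al.(2026)]{Tian} Tian, Z., L. Liu, Y. Liu, and P. Wu (2026). Partial identification under imperfect compliance via cross-world correlation restriction. arXiv:2611.32615.
\bibitem[Troffaes and Destercke(2011)]{TD11} Troffaes, M. C. M., and S. Destercke (2011). Probability boxes on totally preordered spaces for multivariate modelling. \emph{International Journal of Approximate Reasoning} 52, 767--791.
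\bibitem[Yap(2025)]{Yap} Yap, L. (2025). Sensitivity of policy-relevant treatment parameters to violations of monotonicity. \emph{Journal of Applied Econometrics}. Earlier version: Princeton Industrial Relations Section Working Paper 655.
\end{thebibliography}

\end{document}
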